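\documentclass[pra,twocolumn,floatfix,10pt,letterpaper]{revtex4-2}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dket}[1]{|#1\rangle\!\rangle}
\newcommand{\dbra}[1]{\langle\!\langle #1|}

\begin{document}

\title{A group of gates is transversal on some stabilizer code if and only if\\
its conjugates of the Pauli group generate a nilpotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Chung, Cross, Zeng, and Chuang showed that the transversal gates of a subsystem stabilizer code are never universal, and later work confined these gates to the Clifford hierarchy. Here we determine exactly which sets of logical gates occur, for qudits of any dimension $d$, prime or nonprime, when the encoded blocks may use different codes. A group of gates is transversal on some error-detecting subsystem stabilizer code if and only if its conjugates of the Pauli group generate a nilpotent group. We construct codes of arbitrarily large distance for every such group, and for prime $d$ we list the groups in an explicit triangular form. It follows that every transversal logical gate is generalized semi-Clifford, and that transversal gates miss universality on each encoded qudit by a margin independent of the code, of the number of blocks, and of $d$.
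\end{abstract}

\maketitle

\section{Introduction}

A fault-tolerant quantum computer must process encoded information without turning a few errors into many. The simplest gates that achieve this are the transversal gates. The physical qudits are divided into sites, typically containing one qudit from each encoded block, and a separate unitary is applied to each site. An error then stays at the site where it occurred. It is therefore important to know which logical operations can be performed in this way.

Zeng, Cross, and Chuang proved that the transversal gates of a binary stabilizer code are not universal \cite{ZCC11}. Chen, Chung, Cross, Zeng, and Chuang extended this to subsystem stabilizer codes in every dimension $d$, and to computation on just one encoded qudit \cite{Chen}. Eastin and Knill then showed that the transversal logical gates of any error-detecting code form a finite group up to phases \cite{EK}. For stabilizer codes, the work of Bravyi and K\"onig \cite{BK}, Pastawski and Yoshida \cite{PY}, and Anderson and Jochym-O'Connor \cite{AJ} led to the theorem of Jochym-O'Connor, Kubica, and Yoder that this group lies in a finite level of the Clifford hierarchy \cite{JKY}.

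These theorems give necessary conditions. They do not say which groups occur, and membership in the hierarchy does not describe a gate explicitly. Anderson studied the groups in the qubit hierarchy whose elements are generalized semi-Clifford, and asked whether transversality imposes further constraints \cite{Anderson}. The conjecture that every gate in the hierarchy is generalized semi-Clifford \cite{ZCC08} has since been disproved \cite{dSL}. Finer results are known when the physical gates are Clifford \cite{DB,CG,ZYD}, or act on single qubits \cite{Wirth,KE}.

In this paper we give a necessary and sufficient condition, with no assumption on the unitaries applied at the sites.

{\bf Main Theorem}: {\it Let $d\geq 2$ be prime or nonprime, let $\mathcal U$ be a set of unitaries on $k$ qudits of dimension $d$, and let $G$ be the group generated by $\mathcal U$ and the Pauli group. The following are equivalent.

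(a) Some subsystem stabilizer code of distance at least $2$ implements every gate in $\mathcal U$ by a transversal gate, possibly combined with a permutation of the sites.

(b) The conjugates of the Pauli operators by elements of $G$ generate a nilpotent group.

(c) $G$ lies in a finite level of the Clifford hierarchy.

(d) For every $\delta$ there is a subspace stabilizer code of distance at least $\delta$, with $k$ qudits per site, on which each $g\in G$ is implemented by applying $g$ to a fixed set of sites and its complex conjugate $g^*$ to the others.

When $d$ is prime, these are also equivalent to:

(e) $G$ is conjugate, by a Clifford gate, to a subgroup of one of the triangular groups $\cT_\ell$ of Sec.~\ref{Sec-Prime}.}

The implication (a)$\Rightarrow$(c) is essentially the known result \cite{PY,JKY}. The main new content is the converse (d), which shows that there is no further constraint on the gate set, and the explicit form (e). A triangular gate applies an invertible linear map to each of several registers, adds to each register an arbitrary function of the earlier ones, and multiplies by roots of unity whose order is a power of $d$. On the remaining qudits it applies a fixed Clifford gate and a controlled Pauli operator. For example, a single qubit code can have transversal addition modulo $2^j$ between two $j$-bit registers, in both directions, together with every diagonal gate on them whose entries are $2^\ell$th roots of unity.

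We also strengthen the theorem of Ref.~\cite{Chen} in its own terms. The error that must be made in approximating a gate on one encoded qudit is bounded below by an absolute constant. For qubits, no transversal gate on any number of blocks of any error-detecting subsystem stabilizer code comes closer than $1/\sqrt6$ to $(X+Y+Z)/\sqrt3$, whatever it is allowed to do to the other logical qubits.

The proof has three stages. First, we find a nilpotent normal subgroup of the logical gate group. This uses the nested commutators of Refs.~\cite{BK,PY}, applied to all gates that can be cleaned from every site. Second, we decompose this subgroup one layer at a time, as in the classical proof that finite nilpotent groups are monomial. Related arguments with $p$-groups generated by Pauli conjugates were recently used to show that the fourth level of the hierarchy is generalized semi-Clifford \cite{MSD,WZ}. Third, we build a code from the cube group of a suitable filtration. Cube groups were introduced in ergodic theory by Host and Kra \cite{HK,GT}. Hypercube faces and alternating conjugation are also familiar from diagonal gates on Reed-Muller and color codes \cite{Barg,Bombin,KB}. What we add is a self-dual filtration, which forces the invariant vector of the cube group to be a stabilizer state.

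Section~\ref{Sec-Prelim} fixes definitions. The nilpotent subgroup is obtained in Sec.~\ref{Sec-Nil}, and the triangular form in Sec.~\ref{Sec-Tri}, first for prime $d$ and then in general. Section~\ref{Sec-Codes} constructs the codes. Section~\ref{Sec-Blocks} treats identical blocks and a single encoded qudit, and Sec.~\ref{Sec-Conclusion} lists open questions.

\section{Preliminaries}\label{Sec-Prelim}

\subsection{The generalized Pauli group}

Let $X|z\rangle=|z+1\rangle$ and $Z|z\rangle=e^{2\pi iz/d}|z\rangle$ for $z\in\mathbb Z_d$. The Pauli group of a set of qudits is generated by these operators on each qudit and by the group $U(1)$ of all phases. We write $[g,h]=ghg^{-1}h^{-1}$ and $[g_1,\dots,g_j]=[[g_1,\dots,g_{j-1}],g_j]$.

When $d$ is nonprime, a stabilized subspace need not consist of $d$-dimensional qudits. We therefore call $\cP$ a {\bf Pauli group} on a $D$-dimensional space $\cH$ if it is an irreducible group of unitaries that contains $U(1)$ and satisfies $[\cP,\cP]\subseteq U(1)$. By Schur's lemma its center is $U(1)$, so its nonscalar elements are traceless. Representatives of $\cP/U(1)$ thus form an orthogonal operator basis, and the commutator identifies this finite abelian group with its character group.

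For a subgroup $U(1)\subseteq B\subseteq\cP$, let $|B|$ be its order modulo phases, $B^\perp$ its centralizer in $\cP$, and $\cA(B)$ its linear span. Character duality gives the following standard facts.

(P1) We have $|B||B^\perp|=D^2$, $B^{\perp\perp}=B$, and $(B_1\cap B_2)^\perp=B_1^\perp B_2^\perp$. The operators commuting with $B$ form the algebra $\cA(B^\perp)$.

(P2) A unitary that commutes with each element of $\cP$ up to a phase belongs to $\cP$.

(P3) Let $W\supseteq U(1)$ be an abelian subgroup of $\cP$. The projectors onto its joint eigenspaces span $\cA(W)$. The group $\cP$ permutes these eigenspaces transitively, and the subgroup preserving any one of them is $W^\perp$. On each eigenspace $W^\perp$ restricts to a Pauli group, and precisely the elements of $W$ restrict to scalars.

The {\bf Clifford hierarchy} \cite{GC} is given by $\cC_1=\cP$ and $\cC_{\ell+1}=\{g\,|\,g\cP g^{-1}\subseteq\cC_\ell\}$, and $\cC_2$ is the Clifford group. Each level is closed under multiplication by Paulis. Hence, with $\cC_0=U(1)$,
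\begin{equation}\label{Eq-Level}
g\in\cC_{\ell+1}\iff [g,a]\in\cC_\ell\ \text{ for all }a\in\cP .
\end{equation}
Each level is finite modulo phases, because by (P2) the operators $gag^{-1}$, known up to phases, determine $g$ up to a Pauli. A gate $g$ is {\bf generalized semi-Clifford} if $g\cA(L)g^{-1}=\cA(L')$ for some maximal abelian subgroups $L,L'$ of $\cP$ \cite{ZCC08}.

\subsection{Stabilizer codes, transversal gates, and logical groups}

A subsystem stabilizer code \cite{Poulin} is specified by a {\bf gauge group} $\cG\supseteq U(1)$ of physical Pauli operators and a joint eigenspace $Q$ of its center. The stabilizer $S$ consists of the central elements that act as the identity on $Q$. We have $Q=\cH\otimes\cH_{\rm g}$, where $\cG^\perp$ acts as a Pauli group $\cP$ on the protected system $\cH$, and $\cG$ acts as a Pauli group on the gauge system $\cH_{\rm g}$. We assume $\dim\cH>1$. For a subspace code $\dim\cH_{\rm g}=1$. The code encodes $k$ qudits if $\cH$ and $\cP$ are identified with $k$ qudits and their Pauli group.

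We fix a partition of the physical qudits into $n$ {\bf sites}, as in Refs.~\cite{EK,JKY}. The {\bf distance} is the least number of sites supporting a Pauli operator that lies in the centralizer $S^\perp$ but not in $\cG$. Several blocks, of the same code or of different codes, are regarded as one code whose $j$th site contains the $j$th qudit of each block. If every block has distance at least $2$, so does the combined code. All our codes are assumed to have distance at least $2$. This standard assumption takes the place of the exclusion of Bell pairs and trivially encoded qudits in Ref.~\cite{Chen}.

A {\bf transversal gate} is a unitary $\otimes_{j=1}^nU_j$ that preserves $Q$, where $U_j$ acts on site $j$. A {\bf code automorphism} is a unitary $(\otimes_{j=1}^nU_j)P_\pi$ that preserves $Q$, where $P_\pi$ permutes sites of equal size. It {\bf implements} $g$ if it acts on $Q$ as $g\otimes g'$ for some $g'$. The gates implemented by code automorphisms form the {\bf logical group} $G(Q)$, which contains $\cP$.

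\subsection{Problem and Strategy}

We want to identify the subgroups of the groups $G(Q)$. The lower central series of a group $N$ is $\gamma_1(N)=N$, $\gamma_{i+1}(N)=[\gamma_i(N),N]$, and $N$ is nilpotent of class at most $c$ if $\gamma_{c+1}(N)$ is trivial. We call $(G,N)$ an {\bf admissible pair} if $\cP\subseteq N\subseteq G$ are groups of unitaries and $N$ is nilpotent and normal in $G$. We then call $G$ {\bf admissible}. This is condition (b) of the Main Theorem.

We use these facts from group theory \cite{Robinson}. One always has $[\gamma_i(N),\gamma_j(N)]\subseteq\gamma_{i+j}(N)$. Finite $p$-groups are nilpotent. In a nilpotent group, the elements whose order is a power of a prime $p$ form a subgroup. Finally, Baer's theorem states that an element $a$ of a finite group lies in the largest nilpotent normal subgroup if, for every element $g$, some iterated commutator $[g,a,\dots,a]$ is trivial.

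Theorem 1 below gives (a)$\Rightarrow$(b), Lemma 1 gives (b)$\Leftrightarrow$(c), Theorem 2 gives (b)$\Leftrightarrow$(e), and Theorem 4 gives (b)$\Rightarrow$(d). Since (d)$\Rightarrow$(a) is immediate, they prove the Main Theorem.

\section{The structure of logical groups of stabilizer codes: nilpotency}\label{Sec-Nil}

This section establishes the necessary condition and prepares an induction that is used in the rest of the paper.

{\bf Theorem 1:} Let $Q$ be a subsystem stabilizer code with $n$ sites and distance at least $2$. Then $G(Q)$ has a normal subgroup $N\supseteq\cP$ that is nilpotent of class at most $n-1$.

\subsection{Gates that can be cleaned from every site}

Let $K_j$ be the group of all $h$ such that some transversal gate with $U_j=I$ acts on $Q$ as $h\otimes I$. Define
\begin{equation}
N=K_1\cap K_2\cap\dots\cap K_n .
\end{equation}

The inclusion $\cP\subseteq N$ is the cleaning lemma \cite{BT}, whose proof works for every $d$. Let $E_j$ be the group of physical Paulis supported on site $j$. The distance assumption says that $S^\perp\cap E_j\subseteq\cG$. By (P1), $\cG^\perp\subseteq SE_j^\perp$. Thus every element of $\cG^\perp$ agrees on $Q$ with a Pauli operator supported on the other sites, and $\cP\subseteq K_j$.

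Next, let a code automorphism with permutation $\pi$ implement $g$. It conjugates a transversal gate that is trivial on site $j$ and acts as $h\otimes I$ into one that is trivial on site $\pi(j)$ and acts as $ghg^{-1}\otimes I$. So $gK_jg^{-1}\subseteq K_{\pi(j)}$, and $N$ is normal in $G(Q)$.

Finally, take $h_1,\dots,h_n\in N$, and represent $h_j\otimes I$ by a transversal gate $U^{(j)}$ that is trivial on site $j$. The commutator $[U^{(1)},\dots,U^{(n)}]$ is computed site by site. On every site one of its arguments is the identity, so it is the identity. Hence $[h_1,\dots,h_n]=I$, and Theorem 1 is proved.

{\bf Lemma 1:} A group $G\supseteq\cP$ is admissible if and only if $G\subseteq\cC_\ell$ for some $\ell$. In particular, admissible groups are finite modulo phases.

To prove this, let $(G,N)$ be admissible with $N$ of class $c$. Then $\gamma_c(N)$ commutes with $\cP$, so it lies in $\cC_0$. Equation~(\ref{Eq-Level}) gives $\gamma_{c-i}(N)\subseteq\cC_i$ by induction, and so $N\subseteq\cC_{c-1}$. Since $[G,\cP]\subseteq N$, we get $G\subseteq\cC_c$.

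Conversely, let $G\subseteq\cC_\ell$. Then $G/U(1)$ is finite. For $g\in G$ and $a\in\cP$, the commutator $[g,a,\dots,a]$ with $\ell$ copies of $a$ is a phase. By Baer's theorem $\cP/U(1)$ lies in a nilpotent normal subgroup of $G/U(1)$. Its preimage in $G$ is nilpotent because $U(1)$ is central. This proves the lemma.

\subsection{Reduction to a smaller space}

A {\bf reducing subgroup} of an admissible pair $(G,N)$ is an abelian group $W$ with $U(1)\subsetneq W\subseteq\cP$ that is normal in $G$ and satisfies $[W,N]\subseteq U(1)$. Given $W$, we fix one of its joint eigenspaces $\cH'$. We write $G_0$ for the subgroup of $G$ preserving $\cH'$, $\rho$ for restriction to $\cH'$, and $M$ for the centralizer of $W$ in $N$.

{\bf Lemma 2:} If $N\neq\cP$, a reducing subgroup exists. For any reducing subgroup, $M$ is normal in $G$ and
\begin{equation}\label{Eq-Reduce}
\begin{gathered}
G=\cP G_0=G_0\cP,\qquad N=\cP M=M\cP,\\
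[N,N]\subseteq M=N\cap G_0 .
\end{gathered}
\end{equation}
Moreover, $(G',N')=(\rho(G_0),\rho(M))$ is an admissible pair for the Pauli group $\cP'=\rho(W^\perp)$, and $\dim\cH'<\dim\cH$.

For the first claim, (P2) shows that $\gamma_2(N)\not\subseteq U(1)$. Let $t\geq2$ be the largest index with $\gamma_t(N)\not\subseteq U(1)$, and put
\begin{equation}\label{Eq-W}
W=U(1)\,\gamma_t(N).
\end{equation}
This group is normal in $G$ and satisfies $[W,N]\subseteq U(1)$, so $W\subseteq\cP$ by (P2). It is abelian because $[W,W]\subseteq\gamma_{2t}(N)\subseteq\gamma_{t+2}(N)=\{I\}$.

Now let $W$ be any reducing subgroup. The group $G$ permutes the eigenspaces of $W$, and $\cP$ does so transitively, which gives $G=\cP G_0=G_0\cP$. Each $h\in N$ defines a character $w\mapsto[h,w]$ of $W/U(1)$, and preserves $\cH'$ exactly when this character is trivial. This defines a homomorphism from $N$ to the character group. Its kernel is $M$, and it is already surjective on $\cP$. The rest of Eq.~(\ref{Eq-Reduce}) follows. Since $W$ and $N$ are normal in $G$, so is $M$. Hence $\rho(M)$ is nilpotent and normal in $\rho(G_0)$. It contains $\rho(W^\perp)$, which is a Pauli group by (P3). As $W$ is not scalar, $\cH'\neq\cH$, and the lemma is proved.

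\section{The structure of logical groups of stabilizer codes: triangular form}\label{Sec-Tri}

\subsection{Prime case}\label{Sec-Prime}

Let $d=p$ be prime. Divide the $k$ qudits into registers of sizes $k_1,\dots,k_t\geq1$ and a remainder of size $k_0\geq0$, where $t=0$ is allowed. Write $x=(x_1,\dots,x_t)$ with $x_i\in\mathbb Z_p^{k_i}$. A {\bf triangular gate} of type $(k_1,\dots,k_t;k_0)$ has the form
\begin{equation}\label{Eq-Tri}
\begin{gathered}
|x\rangle|\psi\rangle\mapsto\theta(x)\,|y\rangle\,X^{u(x)}Z^{v(x)}C|\psi\rangle,\\
y_i=A_ix_i+f_i(x_1,\dots,x_{i-1}).
\end{gathered}
\end{equation}
Here $A_i\in GL(k_i,p)$, and $C$ is a Clifford gate on the last $k_0$ qudits (a phase if $k_0=0$). Neither depends on $x$. The functions $f_i$, $u$, $v$ are arbitrary, and each $\theta(x)$ is a root of unity whose order is a power of $p$. The gate is {\bf unipotent} if it has this form with $C=I$ and all $A_i=I$. For a fixed type and $\ell\geq2$, let $\cT_\ell$ be the set of triangular gates with $\theta(x)^{p^\ell}=1$ for all $x$.

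{\bf Theorem 2:} For prime $d$, a group $G\supseteq\cP$ on $k$ qudits is admissible if and only if it is conjugate by a Clifford gate to a subgroup of $\cT_\ell$, for some type and some $\ell$.

We start with sufficiency. Every $X^uZ^v$ has order dividing $p^2$, so a Clifford gate conjugates it to another such operator times a $p^2$th root of unity. Hence $\cT_\ell$ is closed under multiplication. It contains the phases and is finite modulo them, so it is a group. The gates (\ref{Eq-Tri}) with $C=I$, $A_i=I$, and $\theta^{p^\ell}=1$ form a finite subgroup $\cT_\ell^0$. Counting the choices of $f_i,u,v,\theta$ shows that it is a $p$-group. The map sending a gate to $(A_1,\dots,A_t)$ and the class of $C$ modulo Paulis is a homomorphism on $\cT_\ell$. Its kernel $U(1)\cT_\ell^0$ is nilpotent and contains $\cP$. So $\cT_\ell$ is admissible, as is each of its subgroups containing $\cP$.

For necessity we prove the following by induction on $k$. Any admissible pair can be conjugated by a Clifford gate so that all elements of $G$ are triangular of one type, and all elements of $N$ are unipotent up to a phase. If $N=\cP$, then $G$ consists of Clifford gates and we take $t=0$.

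Otherwise take a reducing subgroup $W$. After a Clifford conjugation, $W$ is generated by the phases and $Z_1,\dots,Z_{k_1}$. Let $\cH'$ be the subspace on which these operators equal $1$. After a further Clifford conjugation on the other $k-k_1$ qudits, $(G',N')$ has the required form.

An element $g\in G$ normalizes $W$, so it permutes the eigenspaces of $W$ by an affine map:
\begin{equation}\label{Eq-Blocks}
g=\sum_{x\in\mathbb Z_p^{k_1}}|Ax+b\rangle\langle x|\otimes g_x ,
\end{equation}
where $g_x=\rho(X^{-Ax-b}gX^x)\in G'$. Therefore $g_xg_0^{-1}=\rho(h_x)$, with
\begin{equation}
h_x=X^{-Ax-b}\,(gX^xg^{-1})\,X^{b}\in N\cap G_0=M .
\end{equation}
The three factors of $h_x$ lie in the nilpotent group $N$ and have order dividing $p$. Hence the order of $h_x$ is a power of $p$. By the induction hypothesis $\rho(h_x)$ is a phase times a unipotent gate. Both $\rho(h_x)$ and the unipotent gate have $p$-power order, so the phase does too, and $\rho(h_x)$ is itself unipotent.

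It follows that all the $g_x=\rho(h_x)g_0$ are triangular, with the same linear maps and the same Clifford gate as $g_0$. By Eq.~(\ref{Eq-Blocks}), $g$ is triangular with one more register. If $g\in N$, then $A=I$ because $[W,N]\subseteq U(1)$, and $g_0\in N'$. So $g$ is unipotent up to a phase, which completes the induction. By Lemma 1 one value of $\ell$ serves for all of $G$. This proves Theorem 2.

\subsection{General case}

For nonprime $d$ a reducing subgroup need not correspond to a register of qudits. An example is the group generated by $X^2$, $Z^2$, and the phases for $d=4$. The triangular structure survives when it is stated in terms of subgroups.

{\bf Theorem 3:} For any admissible pair $(G,N)$ there is a chain of subgroups
\begin{equation}
U(1)=B_0\subseteq B_1\subseteq\dots\subseteq B_{2t+1}=\cP
\end{equation}
with $B_i^\perp=B_{2t+1-i}$ and the following property. For all $g\in G$, $i\geq1$, and $b\in B_i$, there is $b'\in B_i$ with
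\begin{equation}\label{Eq-Chain}
gbg^{-1}\in b'\cA(B_{i-1}),
\end{equation}
and one can take $b'=b$ if $g\in N$. Every element of $G$ is generalized semi-Clifford.

We use induction on $\dim\cH$. If $N=\cP$, take $t=0$. Otherwise apply Lemma 2, and let $B'_0,\dots,B'_{2t-1}$ be the chain for $(G',N')$. Define $B_{i+1}=\{a\in W^\perp\,|\,\rho(a)\in B'_i\}$, so that $B_1=W$ and $B_{2t}=W^\perp$. The duality $B_i^\perp=B_{2t+1-i}$ holds because $\rho$ preserves the commutators of elements of $W^\perp$.

Equation~(\ref{Eq-Chain}) holds for $B_1$ by the definition of $W$. It holds for $B_{2t+1}$ because $gbg^{-1}\in N=\cP M$, $[N,N]\subseteq M$, and $M\subseteq\cA(W^\perp)$.

For the other steps we need a test for membership in $\cA(B)$ when $W\subseteq B\subseteq W^\perp$. Suppose that $O$ commutes with $W$ and that $\rho(aOa^{-1})\in\cA(\rho(B))$ for all $a\in\cP$. The projector $\Pi$ onto $\cH'$ lies in $\cA(B)$, so $\Pi aOa^{-1}\in\cA(B)$, and hence $(a^{-1}\Pi a)O\in\cA(B)$. Summing over the eigenspaces of $W$ gives $O\in\cA(B)$.

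Now let $b\in B_{i+1}$ with $1\leq i\leq2t-1$, and write $g=a_0g_0$ with $a_0\in\cP$ and $g_0\in G_0$. Choose $b'\in B_{i+1}$ with $\rho(g_0bg_0^{-1})\in\rho(b')\cA(B'_{i-1})$. If $g\in N$, then $g_0\in M$ and we choose $b'=b$. For any $a\in\cP$ we have $g_0^{-1}ag\in N$, so $ag=g_0ha_1$ with $h\in M$ and $a_1\in\cP$. Thus, up to a phase,
\begin{align}
\rho(agbg^{-1}a^{-1})&=\rho(g_0)\,\rho(hbh^{-1})\,\rho(g_0)^{-1}\nonumber\\
&\in\rho(g_0)\,\rho(b)\cA(B'_{i-1})\,\rho(g_0)^{-1}\nonumber\\
&\subseteq\rho(b')\cA(B'_{i-1}).
\end{align}
Here we used the induction hypothesis, which implies in particular that $G'$ preserves $\cA(B'_{i-1})$. The test now shows that $b'^{-1}gbg^{-1}\in\cA(B_i)$, and the induction is complete.

For the last claim, let $L$ be a maximal abelian subgroup containing the abelian group $B_t$, so that $L\subseteq B_{t+1}$. For $b\in L$ we have $gbg^{-1}=b'u$, where $u\in\cA(B_t)$ is unitary. The operators $u$ commute with each other and with $B_{t+1}$, so the operators $b'$ commute with each other. Let $L'$ be a maximal abelian subgroup containing them and $B_t$. Then $g\cA(L)g^{-1}\subseteq\cA(L')$, and both sides have dimension $D$. This proves Theorem 3.

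In particular, the gates in the Clifford hierarchy that are not generalized semi-Clifford \cite{dSL,WZ} are not transversal on any error-detecting subsystem stabilizer code.

\section{Stabilizer codes with prescribed transversal gates}\label{Sec-Codes}

We turn to the converse of Theorem 1.

{\bf Theorem 4:} Let $G$ be an admissible group on $k$ qudits of any dimension $d$. There is an integer $m\geq3$ with the following property. For every $j\geq1$ there is a subspace stabilizer code that encodes $k$ qudits into $(2^m-1)^j$ sites of $k$ qudits each and has distance at least $3^j$. On this code each $g\in G$ is implemented by applying $g$ to a fixed set of sites and $g^*$ to the others.

\subsection{Self-dual filtrations}

A {\bf filtration} of length $m\geq3$ of an admissible pair $(G,N)$ is a sequence of normal subgroups of $G$,
\begin{equation}
N=N_1\supseteq N_2\supseteq\dots\supseteq N_{m-1}=U(1),
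\end{equation}
with $N_i=\{I\}$ for $i\geq m$, such that $[N_i,N_j]\subseteq N_{i+j}$. Put $\cP_i=\cP\cap N_i$. The commutator condition gives $\cP_{m-i}\subseteq\cP_i^\perp$. We call the filtration {\bf self-dual} if
\begin{equation}\label{Eq-SelfDual}
\cP_{m-i}=\cP_i^\perp\qquad(1\leq i\leq m-1).
\end{equation}

{\bf Lemma 3:} Every admissible pair has a self-dual filtration.

The proof is by induction on $\dim\cH$. If $N=\cP$, take $m=3$, $N_1=\cP$, and $N_2=U(1)$. Otherwise apply Lemma 2, and let $(N'_i)$ be a self-dual filtration of $(G',N')$, of length $s+1$. We lift it to $M$, refine the result, and then check self-duality.

\subsubsection{Lifting}

For $i\geq1$ define
\begin{equation}
M_i=\{h\in M\,|\,\rho(ghg^{-1})\in N'_i\text{ for all }g\in G\}.
\end{equation}
These are normal subgroups of $G$ with $M_1=M$ and $[M_i,M_j]\subseteq M_{i+j}$. They are trivial for $i>s$, since $G$ is transitive on the eigenspaces of $W$.

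Each quotient $M_i/M_{i+1}$ is abelian, and we write it additively. The group $G$ acts on it by conjugation, with $M$ acting trivially. For $h\in N$ let $\Delta_hy=y-h\cdot y$, which is the class of $[y,h]$. We say that $y$ has {\bf degree} at most $e$ if every product of $e+1$ operators $\Delta_h$ sends it to zero. Degree at most $-1$ means $y=0$.

Let $M_{i,e}$ be the set of elements of $M_i$ whose class has degree at most $e$. This is a normal subgroup of $G$, and $M_{i,-1}=M_{i+1}$. If $N$ has class $c$, then $M_{i,e}=M_i$ for $e\geq c-1$. For $e,f\geq0$ we have
\begin{align}
[M_{i,e},N]&\subseteq M_{i,e-1},\label{Eq-Deg1}\\
[M_{i,e},M_{j,f}]&\subseteq M_{i+j,e+f}.\label{Eq-Deg2}
\end{align}
The first inclusion holds by definition. For the second, the commutator induces a biadditive map $\beta$ from $M_i/M_{i+1}\times M_j/M_{j+1}$ to $M_{i+j}/M_{i+j+1}$ that commutes with conjugation. Therefore
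\begin{equation}
\Delta_h\beta(y,z)=\beta(\Delta_hy,z)+\beta(h\cdot y,\Delta_hz),
\end{equation}
and Eq.~(\ref{Eq-Deg2}) follows by induction on $e+f$.

\subsubsection{Refining}

Put $\mu=c+1\geq3$ and $m=\mu s+1$. Let $N_1=N$. Write each integer $u\geq2$ uniquely as $u=\mu i-e$ with $i\geq1$ and $0\leq e<\mu$, and define
\begin{equation}
N_{\mu i-e}=M_{i,e}.
\end{equation}
The sequence is decreasing, since $N_{\mu i+1}=M_{i+1,\mu-1}=M_{i+1}=M_{i,-1}$. It is trivial from $N_m=M_{s+1}$ on. The group $N_{m-1}=M_{s,0}$ consists of the elements of $M_s$ that commute with $N$, so it equals $U(1)$.

We now check that $[N_u,N_v]\subseteq N_{u+v}$. For $u=v=1$ we have $[N,N]\subseteq M=M_{1,c-1}=N_2$. If exactly one index is $1$, we use Eq.~(\ref{Eq-Deg1}). Otherwise let $u=\mu i-e$ and $v=\mu j-f$. If $e+f<\mu$, the claim is Eq.~(\ref{Eq-Deg2}). If $e+f\geq\mu$, then $u+v\leq\mu(i+j-1)$, so $N_{u+v}$ contains all of $M_{i+j}$. Hence $(N_u)$ is a filtration.

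\subsubsection{Self-duality}

For $1\leq i\leq s$ let $R_i=\cP\cap M_i$. We know that $G=G_0\cP$, and that $N'_i$ is normal in $G'$ and contains the phases. Therefore
\begin{equation}
R_i=\{a\in W^\perp\,|\,\rho(a)\in\cP'\cap N'_i\}.
\end{equation}
In particular $R_s=W$, and the self-duality of $(N'_i)$ gives $R_i^\perp=R_{s+1-i}$.

If $i<s$, the class of any $a\in R_i$ in $M_i/M_{i+1}$ has degree at most $0$. Indeed, $N=\cP M$, the group $M$ acts trivially, and $[a,\cP]\subseteq U(1)\subseteq M_{i+1}$. If $i=s$, the degree is at most $1$, because $[W,N]\subseteq U(1)$. It follows that
\begin{equation}\label{Eq-PauliPart}
\cP_u=R_{\lceil u/\mu\rceil}\qquad(2\leq u\leq m-2).
\end{equation}
Since $\lceil u/\mu\rceil+\lceil(m-u)/\mu\rceil=s+1$, Eq.~(\ref{Eq-SelfDual}) holds in this range. It also holds for the remaining pair $\cP_1=\cP$ and $\cP_{m-1}=U(1)$. This proves Lemma 3.

\subsection{An invariant state on the hypercube}

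Place $k$ qudits on each vertex of the cube $\{0,1\}^m$. A {\bf face} of codimension $i$ is obtained by fixing $i$ coordinates. For a face $F$ and a unitary $g$, let $g^F$ act as $g$ on the vertices of $F$ with even Hamming weight, as $g^*$ on those with odd weight, and as the identity outside $F$. The map $g\mapsto g^F$ is a homomorphism. Operators on disjoint faces commute, and for intersecting faces
\begin{equation}\label{Eq-Faces}
\begin{gathered}
{}[g^F,h^{F'}]=[g,h]^{F\cap F'},\\
\codim(F\cap F')\leq\codim F+\codim F' .
\end{gathered}
\end{equation}

{\bf Lemma 4:} Let $K_0\supseteq K_1\supseteq\cdots$ be groups of $k$-qudit unitaries with $[K_i,K_j]\subseteq K_{i+j}$ for $i,j\geq0$ and $K_m=\{I\}$. Let $\Gamma$ be the {\bf cube group} generated by all $g^F$, where $F$ is a face of $\{0,1\}^m$ and $g\in K_{\codim F}$. Then $\Gamma$ fixes a nonzero vector.

We prove this by induction on $m$. For $m=0$ the group is trivial. For $m\geq1$, let $\Gamma'$ be the cube group on $\{0,1\}^{m-1}$ of the shifted sequence $K'_i=K_{i+1}$. By the induction hypothesis, the projector $\Pi$ onto the vectors fixed by $\Gamma'$ is nonzero. Define
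\begin{equation}
\dket{\Pi}=\sum_z\Pi|z\rangle\otimes|z\rangle ,
\end{equation}
where the two factors are the halves of the cube with last coordinate $0$ and $1$, and $z$ runs over the computational basis. Recall that $(A\otimes B^*)\dket{\Pi}=\dket{A\Pi B^\dagger}$.

Let $F'$ be a face of the smaller cube. If $F$ is $F'\times\{0\}$ or $F'\times\{1\}$, then $g^F$ is $g^{F'}\otimes I$ or $I\otimes(g^{F'})^*$. For $g\in K_{\codim F}$ we have $g^{F'}\in\Gamma'$, so $g^F$ fixes $\dket{\Pi}$.

If $F=F'\times\{0,1\}$, then $g^F=g^{F'}\otimes(g^{F'})^*$ with $g\in K_{\codim F'}$. For a generator $h^{F''}$ of $\Gamma'$ we have $[g,h]\in K_{\codim F'+\codim F''+1}$, so $[g^{F'},h^{F''}]\in\Gamma'$ by Eq.~(\ref{Eq-Faces}). Thus $g^{F'}$ normalizes $\Gamma'$ and commutes with $\Pi$. Again $g^F$ fixes $\dket{\Pi}$, and the lemma is proved.

\subsection{The code and its transversal gates}\label{Sec-TheCode}

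Take a self-dual filtration of $(G,N)$, and set $N_0=N$ and $\cP_0=\cP$. Lemma 4 with $K_i=N_i$ gives a unit vector $|\Psi\rangle$ fixed by the cube group $\Gamma$. Let $\Sigma\subseteq\Gamma$ be generated by the operators $a^F$ with $a\in\cP_{\codim F}$. These are physical Pauli operators, since $X^*=X$ and $Z^*=Z^{-1}$. They all fix $|\Psi\rangle$, so $\Sigma$ is a stabilizer group.

We first show that $\Sigma$ determines $|\Psi\rangle$. For $\omega\subseteq\{1,\dots,m\}$, let $F_\omega$ be the face on which the coordinates in $\omega$ equal $1$. Consider the products $\prod_\omega a_\omega^{F_\omega}$ with $a_\omega\in\cP_{|\omega|}$. If some $a_\omega$ is nonscalar, take such an $\omega$ minimal under inclusion. The product is then nonscalar on the vertex with support $\omega$. So choices that differ modulo phases give different elements of $\Sigma$. Pairing each $\omega$ with its complement and using Eq.~(\ref{Eq-SelfDual}) and (P1), we obtain
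\begin{equation}
|\Sigma|\geq\prod_\omega|\cP_{|\omega|}|=(D^2)^{2^{m-1}}=D^{2^m},
\end{equation}
where $D=d^k$ and $|\cP_m|=1$. The space fixed by $\Sigma$ has dimension $D^{2^m}/|\Sigma|$. Hence $|\Psi\rangle$ is a stabilizer state, and it spans the space fixed by $\Gamma$.

Now let $g\in G$, and let $F_\emptyset$ be the whole cube. Each $N_i$ is normal in $G$, so $g^{F_\emptyset}$ normalizes $\Gamma$. By uniqueness of the fixed vector,
\begin{equation}\label{Eq-Invariant}
g^{F_\emptyset}|\Psi\rangle=\lambda_g|\Psi\rangle
\end{equation}
for some phase $\lambda_g$.

Next, any three vertices are maximally mixed in $|\Psi\rangle$. Suppose that an element of $\Sigma$ had a support of one, two, or three vertices. Some face $F$ of codimension $1$ contains exactly one of them. The element commutes with $a^F$ for every $a\in\cP_1=\cP$, so it is scalar on that vertex, a contradiction.

Single out a vertex of odd weight, and write
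\begin{equation}
|\Psi\rangle=\frac{1}{\sqrt D}\sum_zE|z\rangle\otimes|z\rangle ,
\end{equation}
where the last factor is the chosen vertex. This vertex is maximally mixed, so $E$ is an isometry into the other $2^m-1$ vertices, which we take as sites. The image of $E$ is the support of their reduced state. It is therefore the stabilizer code defined by the elements of $\Sigma$ that are trivial on the chosen vertex. Any two sites are maximally mixed jointly with the chosen vertex, so $E^\dagger OE\propto I$ for every operator $O$ on two sites. The distance is thus at least $3$.

We have $g^{F_\emptyset}=U_g\otimes g^*$, where $U_g$ applies $g$ or $g^*$ to each site. Equation~(\ref{Eq-Invariant}) becomes
\begin{equation}
U_gE=\lambda_gEg ,
\end{equation}
so $U_g$ implements $g$. When $g\in\cP$ the operator $U_g$ is a physical Pauli, so $E$ identifies $\cP$ with the logical Pauli group.

Finally, $E^*$ is a stabilizer encoding on which $U_g^*$ implements $g^*$. We may therefore concatenate, using $E$ on the sites that receive $g$ and $E^*$ on those that receive $g^*$. After $j$ levels the distance is at least $3^j$. This proves Theorem 4 and completes the proof of the Main Theorem.

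For prime $d$ the code has a familiar form. The groups $\cP_i$ with $i\geq m/2$ form a chain of abelian subgroups. After conjugating $G$ by a Clifford gate, which only changes the logical basis, each of them is generated modulo phases by $Z$ operators on a subset of the qudits. By self-duality, every $\cP_i$ is then generated modulo phases by single-qudit $X$ and $Z$ operators. So the code is a tensor product of $k$ CSS codes, each encoding one qudit, and the gates are transversal across these $k$ blocks in the usual sense. For $d=2$ the blocks are punctured quantum Reed-Muller codes, in general of different orders.

\section{Transversal gates on $r$ encoded blocks}\label{Sec-Blocks}

We now apply the structure theory to two settings central to Ref.~\cite{Chen}: identical blocks, and computation on a single encoded qudit.

\subsection{Identical blocks}

{\bf Theorem 5:} Let $d=p$ be prime, and let $Q$ be a subsystem stabilizer code of distance at least $2$ with one protected qudit. Let $G^{(r)}$ be the group of gates implemented by transversal gates on $Q^{\otimes r}$. Then either\\
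(1) every $G^{(r)}$ consists of Clifford gates, or\\
(2) after one Clifford change of the logical basis of $Q$, every element of every $G^{(r)}$ has, up to a phase, the form $|x\rangle\mapsto\theta(x)|Ax+b\rangle$, where $A\in GL(r,p)$ and each $\theta(x)$ has $p$-power order.\\
Conversely, for given $r$ and $\ell$, the Clifford group and the group $\cT_\ell$ of type $(r;0)$ are each transversal on $r$ identical blocks of some code with one qudit per site.

To prove this, let $N^{(r)}$ be generated by the conjugates of the Paulis under $G^{(r)}$. By Theorem 1 its class is at most $n-1$ for every $r$, and clearly $N^{(r)}\otimes I\subseteq N^{(r+1)}$. Suppose that (1) fails. Let $t\geq2$ be the largest index such that $\gamma_t(N^{(r)})\not\subseteq U(1)$ for some $r$. As in Eq.~(\ref{Eq-W}), $W_r=U(1)\gamma_t(N^{(r)})$ is a reducing subgroup for all large $r$, and $W_r\otimes I\subseteq W_{r+1}$. Exchanging two blocks is transversal, so $W_r$ is invariant under permutations of the blocks.

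Let $w\in W_r$ have the factor $a$ on block $i$. Dividing $w\otimes I$ by its image under the exchange of blocks $i$ and $r+1$ shows that $a_ia_{r+1}^{-1}\in W_{r+1}$. Hence $a_ia_j^{-1}\in W_{r'}$ for all $r'>r$ and all $i\neq j$. If $b$ is another factor arising in this way, then $a_1a_2^{-1}$ commutes with $b_1b_3^{-1}$, so $a$ commutes with $b$. As $p$ is prime, all these factors are, up to phases, powers of one Pauli operator. We choose the logical basis so that it is $Z$. For large $r'$, the group $W_{r'}$ is then diagonal and contains every $Z_iZ_j^{-1}$.

Fix any $r$ and $g\in G^{(r)}$, and take $r'>r$ large. Conjugating $Z_iZ_{r'}^{-1}$ by $g\otimes I$ shows that $gZ_ig^{-1}$ is a diagonal Pauli, and that it is proportional to $Z_i$ if $g\in N^{(r)}$. So the group $W$ of all diagonal Paulis is reducing. The proof of Theorem 2 with $k_1=r$ gives (2).

For the converse, use $N=\cP$ for the Clifford group. For $\cT_\ell$, use $N=U(1)\cT^0_\ell$ and the same $W$ in the proof of Lemma 3. By Eq.~(\ref{Eq-PauliPart}), each $\cP_i$ with $i<m$ is then $\cP$, $W$, or $U(1)$. In both cases the code of Sec.~\ref{Sec-TheCode} consists of $r$ identical blocks. This proves Theorem 5.

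\subsection{One encoded qudit}

Let $d$ be arbitrary. Choose one protected qudit of $Q$, with logical operators $\bar X,\bar Z\in\cG^\perp$, and write $Q=\mathbb C^d\otimes\cR$. The factor $\cR$ contains all other protected and gauge qudits, of all blocks. Any code automorphism $U$, even one that entangles these subsystems, induces a channel on the chosen qudit,
\begin{equation}
\Lambda_U(\sigma)=\tr_{\cR}\Big[U\Big(\sigma\otimes\frac{I}{\dim\cR}\Big)U^\dagger\Big].
\end{equation}
Its Choi state is $J=(\Lambda_U\otimes{\rm id})(\dket{I}\dbra{I})/d$, and its entanglement fidelity with a gate $V$ is $\cF(U,V)=\dbra{V}J\dket{V}/d$. Define
\begin{equation}
\kappa(V)=\max_{a,a'}\frac1d\,\big|\tr(a'^\dagger VaV^\dagger)\big| ,
\end{equation}
where $a,a'$ are one-qudit Paulis and $a$ is nonscalar.

{\bf Theorem 6:} Let $p$ be the smallest prime factor of $d$. For every subsystem stabilizer code of distance at least $2$, every protected qudit, and every code automorphism $U$,
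\begin{equation}\label{Eq-Gap}
1-\cF(U,V)\geq\Big(1-\frac1p\Big)\big(1-\kappa(V)\big).
\end{equation}
Consequently there are an absolute constant $\epsilon_0>0$ and gates $V_d$, depending only on $d$, such that $\|U|_Q-V_d\otimes V'\|\geq\epsilon_0$ for every unitary $V'$ on $\cR$. For $d=2$ the bound holds with $V_2=(X+Y+Z)/\sqrt3$ and the constant $1/\sqrt6$.

For a single block encoding a single qubit, a gap of this kind already follows from Ref.~\cite{JKY} and the known form of the one-qubit hierarchy \cite{ZCC08}; see also Ref.~\cite{TM}. Theorem 6 shows that neither additional logical qudits nor a larger $d$ can close it.

Suppose first that $U$ acts as $g\otimes g'$ on $\cH\otimes\cH_{\rm g}$. Take the chain of Theorem 3 for $G(Q)$. Let $B_i$ be its first member containing an element $a\otimes b$ whose factor $a$ on the chosen qudit is nonscalar. Then $\cA(B_{i-1})$ acts trivially on that qudit. By Eq.~(\ref{Eq-Chain}), $g(a\otimes b)g^{-1}=a'\otimes u$, with $a'$ a Pauli and $u$ unitary. Hence
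\begin{equation}
\Lambda_U(a\sigma a^\dagger)=a'\Lambda_U(\sigma)a'^\dagger ,
\end{equation}
so $J$ commutes with $a'\otimes a^*$. The $p$ unit vectors $|v_j\rangle=\dket{a'^jVa^{-j}}/\sqrt d$, for $0\leq j<p$, therefore all satisfy $\langle v_j|J|v_j\rangle=\cF$. Their pairwise overlaps have modulus at most $\kappa$, because $a^j$ is nonscalar for $0<|j|<p$. The largest eigenvalue of their Gram matrix, and so of $\sum_j|v_j\rangle\langle v_j|$, is at most $1+(p-1)\kappa$. Thus $p\cF\leq1+(p-1)\kappa$, which is Eq.~(\ref{Eq-Gap}).

For general $U$, let $\cG_0\subseteq\cG$ be generated by $S$, the phases, and the single-site Paulis in $S^\perp$. The operators $P_QOP_Q$, where $P_Q$ projects onto $Q$ and $O$ acts on one site, generate the algebra $\cA(\cG_0)P_Q$. So $U$ normalizes this algebra. It therefore permutes the joint eigenspaces $Q_\chi\subseteq Q$ of the center of $\cG_0$.

Each $Q_\chi$ is a subsystem stabilizer code with gauge group $\cG_0$ and distance at least $2$. It has the form $\mathbb C^d\otimes\cR_\chi$, with the chosen qudit protected, since $\bar X,\bar Z\in\cG_0^\perp$. By (P3), some Pauli $a_\chi\in S^\perp$ takes $UQ_\chi$ back to $Q_\chi$. After multiplication by powers of $\bar X$ and $\bar Z$, it commutes with both, and so acts on $\cR$ alone. Now $a_\chi U$ is a code automorphism of $Q_\chi$ that normalizes the full operator algebra of its gauge system. It thus acts as a product, and the previous case applies. Since $\cR=\oplus_\chi\cR_\chi$, the channel $\Lambda_U$ is a convex combination of the channels induced by the $a_\chi U$ on the $Q_\chi$. This proves Eq.~(\ref{Eq-Gap}).

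If $\|U|_Q-V\otimes V'\|=\epsilon$, apply both operators to a maximally entangled state of $Q$ and a reference, and project the chosen qudit and its reference onto the complement of $\dket{V}$. This gives $1-\cF\leq\epsilon^2$. For $d=2$ we have $V_2XV_2^\dagger=(-X+2Y+2Z)/3$, and cyclically. So $\kappa(V_2)=2/3$ and $\epsilon^2\geq1/6$.

It remains to keep $\min_V\kappa(V)$ away from $1$ uniformly in $d$. For fixed $d$, $\kappa(V)=1$ requires $VaV^\dagger\propto a'$ for some nonscalar Pauli $a$. Such $V$ lie in finitely many cosets of centralizers, which have lower dimension than $U(d)$. So $\min_V\kappa(V)<1$ for each $d$.

For large $d$ we use concentration of Haar measure \cite{Meckes}. A real function on $U(d)$ that is $L$-Lipschitz in the Hilbert-Schmidt norm exceeds its mean by $\tau$ with probability at most $\exp[-(d-2)\tau^2/(24L^2)]$. The real and imaginary parts of $\pm\tr(a'^\dagger VaV^\dagger)/d$ have mean zero and $L=2/\sqrt d$. A union bound over at most $4d^4$ functions gives $\min_V\kappa(V)=O(\sqrt{\log d}/d)$. Hence $\sup_d\min_V\kappa(V)<1$, and Theorem 6 is proved.

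\section{Conclusion and open questions}\label{Sec-Conclusion}

We have characterized the sets of logical gates that are transversal on some error-detecting subsystem stabilizer code, in every dimension $d$. Reference~\cite{Chen} asked what is gained by permuting coordinates and by using different codes in different blocks. The Main Theorem describes exactly what is available when both are allowed, for a fixed partition into sites. It also shows that gauge qudits and site permutations add no gate sets, and that demanding a large distance removes none. Fixing the partition is essential, since gates that are transversal for different partitions can be universal \cite{JKY,Dua}.

Our converse uses $k$ physical qudits per site. If each site holds a single qudit, or if all blocks must be identical, there are further restrictions \cite{CG,KE,JKY}. Theorem 5 settles identical blocks for prime $d$ and one encoded qudit per block. We do not know the corresponding list for several encoded qudits per block.

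The codes of Theorem 4 are also very long, and we have made no attempt to optimize them. Theorem 1 shows that at least $c+1$ sites are needed when the Pauli conjugates generate a group of class $c$. It would be interesting to know whether $c+1$ sufficiently large sites always suffice, and whether every admissible group can be realized with low-weight stabilizer generators.

\end{document}
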